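\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dm}{d_{\max}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\Aut}{Aut}

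\begin{document}

\title[Janson's inequality for permutations and regular graphs]
{Janson's inequality for random permutations and random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\cA$ be an arbitrary family of matchings in $K_{n,n}$. We prove that the
  probability that a uniformly random permutation contains no member of $\cA$
  is at most an absolute constant times the corresponding probability for the
  binomial random subgraph of density $1/n$. Consequently, Janson's
  inequalities for the binomial model hold for random permutations with the
  same exponents, without any assumption on the sizes of the matchings or on
  the way they overlap. The same is true for random perfect matchings of
  complete graphs. We also prove a comparison, again with a multiplicative
  error, between random graphs with given degrees and random graphs with
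  independent edges. As applications, we extend the theorem of Janson,
  {\L}uczak, and Ruci\'nski on the probability of being $H$-free to random
  regular graphs, and the Park--Pham theorem to random permutations.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be either the complete bipartite graph $K_{n,n}$ or a complete graph of
even order, and let $M$ be a uniformly random perfect matching of $K$. In the
first case, $M$ is just a uniformly random permutation of $[n]$. Suppose that
we are handed a family $\cA$ of (not necessarily perfect) matchings in $K$. How
unlikely is it that $M$ contains none of them? Many enumeration problems have
this form.

\begin{example}\label{ex:permanent}
  If $K=K_{n,n}$ and the members of $\cA$ are single edges, then we are
  counting permutations with forbidden positions or, equivalently, estimating
  the permanent of a zero-one matrix.
\end{example}

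\begin{example}\label{ex:packing}
  Let $G$ and $H$ be graphs on $[n]$, and let $\cA$ consist of the two-edge
  matchings in $K_{n,n}$ that send an edge of $G$ to an edge of $H$. The
  permutations containing no member of $\cA$ are the edge-disjoint placements,
  or packings, of $G$ and $H$.
\end{example}

\begin{example}\label{ex:configuration}
  Split the vertex set of $K_{dn}$ into $n$ groups of size $d$ and contract
  each group. This turns $M$ into a $d$-regular multigraph which, conditioned
  on being simple, is the uniformly random $d$-regular graph
  $G_{n,d}$~\cite{Bo80}. Loops, double edges, and copies of a fixed graph $H$
  all correspond to matchings in $K_{dn}$. The probability that $G_{n,d}$ is
  $H$-free is thus a ratio of two probabilities of the above type.
\end{example}

We identify graphs with their edge sets and say that a set \emph{avoids} $\cA$
if it contains no member of $\cA$. We write $r$ for the degree of the regular
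graph $K$, so that each edge lies in $M$ with probability $1/r$. Finally,
$K(p)$ denotes the random subgraph of $K$ that includes each edge independently
with probability $p$.

\subsection{Janson's inequality}

When the edges are independent, there is a standard answer to our question. Let
$\cA$ be a non-empty family of non-empty subsets of a finite set $\Omega$. Form
a random subset of $\Omega$ by including each $\omega$ independently with
probability $p_\omega$, and let $\tilde X$ count the members of $\cA$ that it
contains. Put
\begin{equation}\label{eq:parameters}
  \mu=\sum_{A\in\cA}\prod_{\omega\in A}p_\omega,\qquad
  \Delta=\sum_{\{A,A'\}}\prod_{\omega\in A\cup A'}p_\omega,\qquad
  \oD=\mu+2\Delta,
\end{equation}
where the second sum runs over unordered pairs of distinct members with
$A\cap A'\neq\emptyset$. We assume that $\mu>0$.

\begin{theorem}[Janson's inequality~\cite{Ja90,JLR90}; see
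  {\cite[Section~2.2]{JLR00}}]\label{thm:janson}
  We have $\Pr[\tilde X=0]\le\exp(-\mu+\Delta)$. Moreover, for all $t\ge0$,
  \[
    \log\E\big[e^{-t\tilde X}\big]\le
    -\frac{\mu^2}{\oD}\Big(1-e^{-t\oD/\mu}\Big).
  \]
\end{theorem}

This inequality is so useful because it converts a second moment calculation
into an exponential bound, asks for nothing else, and has the right constant in
the exponent in the Poisson regime. Its proofs~\cite{BoSp89,Ja90} rely on two
facts: disjoint sets appear independently, and increasing events are positively
correlated, by the Harris inequality~\cite{Ha60}. Both are false for random
perfect matchings.

The closest substitute that we know of is due to Lu and
Sz\'ekely~\cite{LuSz}. They showed that $M$ avoids $\cA$ with probability
$\exp(-(1+O(k\eps))\E[X])$, where $X$ counts the members of $\cA$ in $M$,
provided that $\cA$ is an antichain of matchings with at most $k$ edges,
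several local sums of probabilities are \emph{uniformly} smaller than $\eps$,
and $k\eps=o(1)$. These hypotheses are of the kind met in the local lemma, and
they force $\E[X]=o(r)$. Outside this range, one can turn to the concentration
inequalities of Talagrand~\cite{Ta95} and McDiarmid~\cite{McD02}, at the price
of a factor in the exponent that depends on the sizes of the members of $\cA$.
The aim of this paper is to obtain Janson's inequality with neither additional
hypotheses nor a loss in the exponent.

\subsection{Our main results}

We shall show that \emph{every} upper bound on the probability of avoiding
$\cA$ in the binomial model is also valid for $M$.

\begin{theorem}\label{thm:matchings}
  Let $K$ be $K_{n,n}$ or a complete graph of even order, let $r$ be its
  degree, and let $M$ be a uniformly random perfect matching of $K$. Then, for
  every family $\cA$ of matchings in $K$,
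  \[
    \Pr[M\text{ avoids }\cA]\le\kappa\cdot\Pr[K(1/r)\text{ avoids }\cA],
  \]
  where $\kappa=e^4$ for $K_{n,n}$ and $\kappa=e^7$ for complete graphs.
\end{theorem}

The density $1/r$ is best possible. Indeed, if we forbid the edges of $k$
disjoint perfect matchings of $K_{n,n}$, then the left-hand side tends to
$e^{-k}$, whereas $K((1+\eta)/n)$ avoids these edges with probability tending
to $e^{-(1+\eta)k}$. The case $k=1$, that of derangements, shows that one
cannot take $\kappa=1$. It is also essential that the members of $\cA$ are
matchings: $M$ never contains two adjacent edges, while a constant proportion
of the edges of $K(1/r)$ typically have a neighbour. For the same reason, there
is no coupling that places $K(1/r)$, or almost all of it, inside $M$.

Theorem~\ref{thm:matchings} alone does not deal with
Example~\ref{ex:configuration}, since the multigraph is very rarely simple when
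$d$ is large. Our second result treats simple graphs directly. Given a
graphical sequence $\bd=(d_1,\dotsc,d_n)$ of positive integers with maximum
$\dm$, let $G_\bd$ be a uniformly random graph on $[n]$ with these degrees.
Given $\bp=(p_{vw})$, let $G(n,\bp)$ be the random graph on $[n]$ that includes
each edge $vw$ independently with probability $p_{vw}$; we write $G(n,p)$ if
all $p_{vw}$ equal $p$. Let $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm:degrees}
  There is an absolute constant $C$ with the following property. Let $\bd$ be
  as above, let $D$ be a positive integer, and set
  \[
    N=\sum_{v\in[n]}d_v,\qquad \eps=\Big(\frac{\dm^2}{N}\Big)^{1/3},\qquad
    p_{vw}=(1-C\eps)_+\cdot\frac{(d_v-D+1)_+(d_w-D+1)_+}{N}.
  \]
  Then, for every family $\cF$ of graphs on $[n]$ with maximum degree at most
  $D$,
  \[
    \Pr[G_\bd\text{ avoids }\cF]\le(1+1/N)\cdot
    \Pr[G(n,\bp)\text{ avoids }\cF].
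  \]
\end{theorem}

In particular, if $d=o(n)$ and $D=o(d)$, then the theorem compares $G_{n,d}$
with $G(n,p)$ for some $p=(1-o(1))d/n$. The members of $\cF$ may be spanning,
$d$ may grow arbitrarily slowly, and the two probabilities may be arbitrarily
small.

\begin{corollary}\label{cor:janson}
  In the setting of Theorem~\ref{thm:matchings}, let $X$ count the members of
  $\cA$ contained in $M$, and let $\mu>0$, $\Delta$, and $\oD$ be given
  by~\eqref{eq:parameters} for $K(1/r)$. Then
  \[
    \Pr[X=0]\le\kappa\cdot\min\big\{e^{-\mu+\Delta},\,e^{-\mu^2/\oD}\big\}
    \qquad\text{and}\qquad
    \Pr[X\le\mu-x]\le\kappa\cdot e^{-x^2/(2\oD)}
  \]
  for all $x\ge0$. In the setting of Theorem~\ref{thm:degrees}, the same bounds
  hold for the number of members of $\cF$ contained in $G_\bd$, with
  $\kappa=1+1/N$ and with the parameters computed for $G(n,\bp)$.
\end{corollary}

We stress that the parameters are those of the binomial model. For perfect
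matchings, we always have $\E[X]\ge\mu$, and $\E[X]=(1+o(1))\mu$ if all members
of $\cA$ have $o(\sqrt r)$ edges. The sum $\Delta$ includes all pairs of
members with a common edge, whether or not their union is a matching.

\subsection{Application: random permutations}

Let us first return to Example~\ref{ex:packing}. Here $|\cA|=2e_Ge_H$, where
$e_G$ is the number of edges of $G$, and the edge $(v,w)$ of $K_{n,n}$ lies in
$d_G(v)d_H(w)$ members of $\cA$. Hence, for any two graphs on $[n]$, the
proportion of permutations that pack them is at most
\[
  \exp\Big(4-\frac{2e_Ge_H}{n^2}
  +\frac1{2n^3}\sum_{v}d_G(v)^2\sum_{w}d_H(w)^2\Big).
\]

Our next application uses the fact that Theorem~\ref{thm:matchings} allows
matchings of any size. A family $\cA$ is \emph{$q$-small} if there is a family
$\mathcal G$ with $\sum_{G\in\mathcal G}q^{|G|}\le1/2$ such that each member of
$\cA$ contains a member of $\mathcal G$. A random permutation contains $k$
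given edges with probability at most $(e/n)^k$, so it avoids any $(e/n)$-small
family with probability at least $1/2$. As in the theorem of Park and
Pham~\cite{PaPh24} for product measures, this is the only obstruction, up to a
logarithm.

\begin{corollary}\label{cor:kk}
  There is an absolute constant $L$ such that the following holds for all
  $\ell\ge2$ and $\eta\in(0,1)$. Let $\cA$ be a family of matchings in
  $K_{n,n}$ with at most $\ell$ edges each. If $\cA$ is not $q$-small for
  $q=1/(Ln\log(\ell/\eta))$, then a uniformly random permutation contains a
  member of $\cA$ with probability at least $1-\eta$.
\end{corollary}

\subsection{Application: subgraphs of random regular graphs}

Fix a non-empty graph $H$ with no isolated vertices. Writing $v_J$ for the
number of vertices of a graph $J$, let
\[
  \mu_H=\frac{n^{v_H}p^{e_H}}{|\Aut(H)|}\qquad\text{and}\qquad
  \Phi_H=\min\{n^{v_J}p^{e_J}:J\subseteq H,\ e_J>0\}.
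\]
Janson, {\L}uczak, and Ruci\'nski~\cite{JLR90} proved that $G(n,p)$ is $H$-free
with probability at most $\exp(-\Omega(\Phi_H))$, and that the order of the
exponent is correct when $p$ is bounded away from one. We obtain the same
statement for random regular graphs. We call $H$ \emph{$2$-balanced} if
$v_H\ge3$ and every non-empty $J\subseteq H$ satisfies
$e_J-1\le m_2\cdot(v_J-2)$, where $m_2=(e_H-1)/(v_H-2)$.

\begin{corollary}\label{cor:regular}
  For every $H$ as above, there are positive constants $c$ and $C$ such that
  the following holds as $n\to\infty$. Suppose that $d=d(n)<n$ is at least the
  maximum degree of $H$ and that $dn$ is even. Let $p=d/n$ and let $P$ be the
  probability that $G_{n,d}$ is $H$-free.
  \begin{enumerate}[label=(\alph*)]
    \item\label{it:upper} We have $P\le(1+o(1))\exp(-c\Phi_H)$.
    \item\label{it:lower} We have $P\ge\exp(-C\Phi_H)$ if $\Phi_H\le cdn$. The
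      same bound holds for all $d\le n/2$ if $H$ is not bipartite and $n$ is
      even.
    \item\label{it:sharp} If $H$ is $2$-balanced, $d\to\infty$, and
      $p=o(n^{-1/m_2})$, then $P=\exp\big(-(1+o(1))\mu_H+o(1)\big)$.
  \end{enumerate}
\end{corollary}

Some restriction is needed in~\ref{it:lower}, as for large $d$ there may be no
$H$-free $d$-regular graph at all.

\subsection{Related work and open problems}

The usual route from $G(n,p)$ to $G_{n,d}$ is the sandwich conjecture of Kim
and Vu~\cite{KiVu04}. Following the work in~\cite{DFRS17,GIM22} and elsewhere,
it was proved by Behague, Il'kovi\v{c}, and Montgomery~\cite{BIM}. Its lower
half says that, for $d\gg\log n$, one can couple $G(n,(1-o(1))d/n)$ to be a
subgraph of $G_{n,d}$ with high probability. Gao and Ohapkin~\cite{GaOh} found
such a coupling for all degree sequences with $\dm^2=o(N)$ and minimum degree
$\omega(\log n)$. These couplings handle all increasing properties, but their
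error is additive. It is at least the probability that a given vertex of the
binomial graph has degree above $d$, so they say nothing about probabilities
much smaller than $e^{-O(d)}$. For properties witnessed by graphs of small
maximum degree, Theorem~\ref{thm:degrees} removes both the additive error and
the logarithmic lower bound on the degrees.

Thresholds for small subgraphs of $G_{n,d}$ were studied by Kim, Sudakov, and
Vu~\cite{KSV07}. For cycles of length at most $g$, McKay, Wormald, and
Wysocka~\cite{MWW04} determined the nonexistence probability itself, and not
only its logarithm, when $(d-1)^{2g-1}=o(n)$; see also~\cite{LuSz}. The
structure of triangle-free regular graphs is the subject of a recent paper of
DeCamillis and Gao~\cite{DeGa}. In the setting of Example~\ref{ex:permanent},
Br\'egman's theorem~\cite{Br73} gives sharper bounds than ours when many
positions are forbidden.

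Our proofs gradually delete the edges of $M$ while adding independent random
edges. This is the immigration--death process familiar from Barbour's approach
to Stein's method~\cite{Ba88}. The new point is that, when only matchings are
forbidden, the effect of the additions can be bounded by that of the deletions,
up to an error that is small relative to the nonexistence probability. In
Theorem~\ref{thm:matchings}, this comes down to the Blakley--Roy
inequality~\cite{BlRo65} for walks of length three. For
Theorem~\ref{thm:degrees}, we also need the Harris inequality, switchings in
the style of McKay and Wormald~\cite{McWo91}, and McDiarmid's edge-by-edge
comparison~\cite{McD80}, which we apply much as Ferber and
Krivelevich~\cite{FeKr16} did for rainbow subgraphs.

Several questions remain. We do not know whether Theorem~\ref{thm:matchings}
extends to perfect matchings of complete hypergraphs, or whether the density
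$(1-o(1))d/n$ can be reached in Theorem~\ref{thm:degrees} when $d$ is linear in
$n$. It would also be interesting to decide whether, for matchings of bounded
size, Corollary~\ref{cor:janson} stays true when $\Delta$ counts only the pairs
whose union is a matching.

\section{The interpolation}\label{sec:interpolation}

In this section, $K$ is any graph, $M$ is a random perfect matching of $K$ with
an arbitrary distribution, and $\cA$ is a family of matchings in $K$. A
matching $S$ is \emph{feasible} if $\Pr[S\subseteq M]>0$. In this case, we
write
\[
  \rho(T\mid S)=\Pr[T\subseteq M\mid S\subseteq M],
\]
and we abbreviate $\rho(\{u\}\mid S)$ to $\rho(u\mid S)$. A vertex is
\emph{free} for $S$ if $S$ does not cover it, and an edge is \emph{free} if
both its ends are.

Fix $\theta>0$ and $\tau\in(0,1)$. For $s\in[0,\tau]$, let $M_s$ be obtained
from $M$ by keeping each edge independently with probability $s$. Let $R_s$ be
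a copy of $K(q(s))$ that is independent of $(M,M_s)$, where
$q(s)=1-e^{-\theta(\tau-s)}$. We shall study the function
\[
  \varphi(s)=\Pr[M_s\cup R_s\text{ avoids }\cA].
\]
Since $M_0$ and $R_\tau$ are empty and $M_\tau\subseteq M$,
\begin{equation}\label{eq:ends}
  \varphi(0)=\Pr[K(1-e^{-\theta\tau})\text{ avoids }\cA]
  \qquad\text{and}\qquad
  \varphi(\tau)\ge\Pr[M\text{ avoids }\cA].
\end{equation}
Our task is therefore to bound $\varphi'$ from above.

Fix $s\in(0,\tau)$ and put $\sigma=s/(1-s)$. All perfect matchings of $K$ have
the same number $m$ of edges. Hence
$\Pr[M_s=S]=s^{|S|}(1-s)^{m-|S|}\Pr[S\subseteq M]$, and conditioning on $M_s=S$
has the same effect on $M$ as conditioning on $S\subseteq M$. In particular, if
$S$ is feasible and $T\cap S=\emptyset$, then
\begin{equation}\label{eq:insert}
  \Pr[M_s=S\cup T]=\sigma^{|T|}\rho(T\mid S)\cdot\Pr[M_s=S].
\end{equation}

\begin{definition}[good, closed, open]
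  Given $R_s$, a feasible matching $S$ is \emph{good} if $S\cup R_s$ avoids
  $\cA$. An edge $u$ of $K$ is \emph{closed} for a good matching $S$ if
  $S\cup R_s\cup\{u\}$ does not avoid $\cA$; otherwise it is \emph{open}. We
  denote by $Z$ the set of all closed edges, by $Y$ the set of closed free
  edges, and by $B$ the set of open free edges.
\end{definition}

If $\psi$ is a function of $R_s$ and of a good matching $S$, then $\av{\psi}$
denotes the expectation of the random variable that equals $\psi$, evaluated at
$S=M_s$, when $M_s$ is good, and zero otherwise. Thus $\av{1}=\varphi(s)$.

\begin{lemma}\label{lem:derivative}
  We have
  \[
    \varphi'(s)=\theta\av{|Z|}-(1+\sigma)\Av{\sum_{u\in Y}\rho(u\mid S)}.
  \]
\end{lemma}

\begin{proof}
  Suppose that the elements of a finite set are chosen independently with
  probability $x$, and that $\mathcal D$ is a decreasing event. By the
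  Margulis--Russo formula, $-(1-x)\frac{d}{dx}\Pr[\mathcal D]$ is the expected
  number of elements $u$ such that $\mathcal D$ holds but fails once $u$ is
  added. Now regard $\varphi$ as a function of two variables $s$ and $q$. Its
  partial derivative in $q$ is $-\av{|Z|}/(1-q)$, and $q'(s)=-\theta(1-q)$;
  this gives the first term. Conditioning on $M$ and $R_s$, we see that the
  partial derivative in $s$ is $-1/(1-s)=-(1+\sigma)$ times the expected number
  of $u\in M\setminus M_s$ such that $M_s$ is good and $u$ is closed. Such an
  edge is free. Given $R_s$ and $M_s=S$, a free edge $u$ lies in $M$ with
  probability $\rho(u\mid S)$, and we obtain the second term.
\end{proof}

The first term of the derivative involves all closed edges, and the second only
the free ones. The next lemma allows us to compare them. Its first part is
where we use the assumption that the members of $\cA$ are matchings.

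\begin{lemma}\label{lem:two}
  Let $I$ be the indicator of the condition $|S|\le k$, for some
  $k\le\infty$. Then
  \begin{equation}\label{eq:upper}
    \av{I\cdot|Z|}\le
    \Av{I\sum_{u\in Y}\sum_T\sigma^{|T|}\rho(T\mid S)},
  \end{equation}
  where $T$ ranges over the (possibly empty) matchings in $B$ all of whose
  edges share a vertex with $u$. Moreover,
  \begin{equation}\label{eq:lower}
    \Av{|S|\sum_{u\in Y}\rho(u\mid S)}\ge
    \sigma\Av{\sum_{u\in Y}\sum_{x\in B}\rho(\{u,x\}\mid S)}.
  \end{equation}
\end{lemma}

\begin{proof}
  Both inequalities hold for each fixed value of $R_s$. The left-hand side
  of~\eqref{eq:upper} is the sum of $\Pr[M_s=S']$ over all pairs $(S',u)$ such
  that $S'$ is good, $|S'|\le k$, and $u$ is closed for $S'$. Given such a
  pair, note that $u\notin S'$, let $T$ be the set of edges of $S'$ that share
  a vertex with $u$, and let $S=S'\setminus T$. Then $S$ is good, $|S|\le k$,
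  the edge $u$ is free for $S$, and the edges of $T$ are open and free for $S$.
  Some $A\in\cA$ is contained in $S'\cup R_s\cup\{u\}$, and $u\in A$ because
  $S'$ is good. As $A$ is a matching, it has no edge in $T$, and so $u$ is
  still closed for $S$. The triple $(S,u,T)$ determines $(S',u)$, and
  \eqref{eq:upper} follows from~\eqref{eq:insert}.

  The left-hand side of~\eqref{eq:lower} is the sum of
  $\Pr[M_s=S']\rho(u\mid S')$ over all triples $(S',x,u)$ such that $S'$ is
  good, $x\in S'$, and $u$ is closed and free for $S'$. Suppose that $S$ is
  good and that $u\in Y$ and $x\in B$ satisfy $\rho(\{u,x\}\mid S)>0$. Then
  $(S\cup\{x\},x,u)$ is such a triple. By~\eqref{eq:insert}, it contributes
  $\sigma\rho(\{u,x\}\mid S)\Pr[M_s=S]$ to the sum.
\end{proof}

\section{Proof of Theorem~\ref{thm:matchings}}

The case $r=1$ is trivial, so assume that $r\ge2$. We use the interpolation
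with
\[
  \theta=1/r\qquad\text{and}\qquad\tau=1-1/r.
\]
Let $h=1$ if $K=K_{n,n}$ and $h=2$ if $K$ is complete. If $S$ is a matching
that is not perfect, then its free vertices induce a graph of the same type as
$K$, which is regular of degree $g=r-h|S|$. A free edge $u$ satisfies
$\rho(u\mid S)=1/g$, and a matching $T$ of two free edges satisfies
$\rho(T\mid S)=1/(g(g-h))$.

Suppose that $S$ is also good, and let $b_i$ be the degree of a free vertex $i$
in $B$. For $u=ij\in Y$, put
\[
  \alpha_u=\frac{b_i+b_j}{g},\qquad
  \beta_u=\frac{b_ib_j}{g(g-h)},\qquad
  \gamma_u=\frac{h\,(|B|-b_i-b_j)}{g(g-h)}.
\]
If $g=1$, then $u$ is the only free edge and we let all three quantities be
zero. The heart of the proof is the following deterministic estimate.

\begin{lemma}\label{lem:count}
  For every good $S$, we have $\sum_{u\in Y}(\beta_u-\gamma_u)\le c_h$, where
  $c_1=2$ and $c_2=5$.
\end{lemma}

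Before proving the lemma, let us deduce the theorem from it. A matching $T$
in~\eqref{eq:upper} has at most one edge at each end of $u$. Taking $I=1$, we
get
\[
  \av{|Z|}\le\Av{\sum_{u\in Y}(1+\sigma\alpha_u+\sigma^2\beta_u)}.
\]
On the other hand, $r\rho(u\mid S)=1+h|S|\rho(u\mid S)$ for every free edge
$u$, and exactly $|B|-b_i-b_j$ edges of $B$ are vertex-disjoint from a given
$ij\in Y$. Thus~\eqref{eq:lower} yields
\[
  r\Av{\sum_{u\in Y}\rho(u\mid S)}\ge\Av{\sum_{u\in Y}(1+\sigma\gamma_u)}.
\]
Substituting these two bounds into Lemma~\ref{lem:derivative} gives
\[
  \varphi'(s)\le\frac1r\Av{\sum_{u\in Y}
  \big(\sigma(\alpha_u-1-\gamma_u)+\sigma^2(\beta_u-\gamma_u)\big)}.
\]
Since $(1-b_i/g)(1-b_j/g)\ge0$, we have $\alpha_u-1\le b_ib_j/g^2\le\beta_u$.
By Lemma~\ref{lem:count},
\[
  \varphi'(s)\le\frac{c_h(\sigma+\sigma^2)}{r}\,\varphi(s)
  \le\frac{c_h}{r(1-s)^2}\,\varphi(s).
\]
As $\int_0^\tau(1-s)^{-2}\,ds\le r$, it follows that
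$\varphi(\tau)\le e^{c_h}\varphi(0)$.

It remains to pass from the density $q=1-e^{-\theta\tau}$ to $p=1/r$. We have
$q\le p$ and $\log(1-q)=-p+p^2$, while $\log(1-p)\ge-p-p^2$ because $p\le1/2$.
Since $K$ has at most $r^2$ edges, every $E\subseteq K$ satisfies
\[
  \frac{\Pr[K(q)=E]}{\Pr[K(p)=E]}\le\Big(\frac{1-q}{1-p}\Big)^{r^2}\le e^2.
\]
Together with~\eqref{eq:ends}, this proves the theorem with
$\kappa=e^{c_h+2}$.\qed

\subsection{Proof of Lemma~\ref{lem:count}}

We may assume that $Y$ and $B$ are non-empty, so that $g>h$. Let $f$ be the
number of free vertices; thus $f=2g$ if $h=1$ and $f=g+1$ if $h=2$. Let
$\delta=2|B|/f$ and $a=g-\delta$ be the average degrees of $B$ and $Y$.

We first claim that
\begin{equation}\label{eq:walks}
  \sum_{ij\in Y\cup B}b_ib_j\le\frac{fg}{2}\,\delta^2
  \qquad\text{and}\qquad
  \sum_{ij\in B}b_ib_j\ge\frac{f\delta}{2}\,\delta^2.
\end{equation}
If $h=1$, then the first sum equals $|B|^2=g^2\delta^2$. If $h=2$, then it
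equals $(f^2\delta^2-\sum_ib_i^2)/2$, and $\sum_ib_i^2\ge f\delta^2$. The
second bound is a case of the Blakley--Roy inequality. It follows from the
AM--GM inequality and the convexity of $x\log x$:
\[
  \frac1{|B|}\sum_{ij\in B}b_ib_j
  \ge\exp\Big(\frac1{|B|}\sum_ib_i\log b_i\Big)
  \ge\exp\Big(\frac{f\delta\log\delta}{|B|}\Big)=\delta^2.
\]
By~\eqref{eq:walks}, we have $\sum_{ij\in Y}b_ib_j\le fa\delta^2/2$. Moreover,
by concavity,
\[
  \sum_{ij\in Y}(b_i+b_j)=\sum_ib_i(g-b_i)\le f\delta a.
\]
Since $|Y|=fa/2$, $|B|=f\delta/2$, and $hf/2=g+h-1$, we conclude that
\[
  g(g-h)\sum_{u\in Y}(\beta_u-\gamma_u)
  \le\frac{fa\delta}{2}\Big(\delta+2h-\frac{hf}{2}\Big)
  =\frac{f\delta}{2}\cdot a(h+1-a)\le\frac{fg(h+1)^2}{8}.
\]
The sum is therefore at most $g/(g-1)\le2$ when $h=1$, and at most
$9(g+1)/(8(g-2))\le9/2$ when $h=2$.\qed

\section{Proof of Theorem~\ref{thm:degrees}}

All implicit constants in this section are absolute. The theorem is trivial if
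$C\eps\ge1$, so we may assume that $\eps$ is smaller than any given positive
absolute constant. As $\eps\ge N^{-1/3}$, this also makes $N$ large.

Give each vertex $v\in[n]$ its own set of $d_v$ \emph{points}, and write
$\nu(i)$ for the vertex that owns the point $i$. Let $K$ be the complete graph
on all $N$ points. To avoid confusion, we refer to the edges of $K$ as
\emph{pairs}. The \emph{projection} of a pair $ij$ is $\{\nu(i),\nu(j)\}$. A
pair $ij$ is a \emph{loop} if $\nu(i)=\nu(j)$, and two distinct pairs are
\emph{parallel} if they have the same projection. A matching is \emph{simple}
if it has no loops and no parallel pairs. Let $M$ be a uniformly random simple
perfect matching of $K$. Every graph with degree sequence $\bd$ is the
projection of exactly $\prod_vd_v!$ such matchings, so the projection of $M$ is
distributed as $G_\bd$.

We split the proof into two comparisons.

\begin{lemma}\label{lem:points}
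  There is a $\lambda$ with $(1-O(\eps))/N\le\lambda\le1/N$ such that every
  family $\cA$ of simple matchings satisfies
  \[
    \Pr[M\text{ avoids }\cA]\le(1+1/N)\cdot
    \Pr[K(1-e^{-\lambda})\text{ avoids }\cA].
  \]
\end{lemma}

\begin{lemma}\label{lem:project}
  Let $\cA$ be the family of simple matchings whose projections belong to
  $\cF$, and put $k_{vw}=(d_v-D+1)_+(d_w-D+1)_+$. If
  $p_{vw}\le1-\exp(-\lambda k_{vw})$ for all distinct $v,w\in[n]$, then
  \[
    \Pr[K(1-e^{-\lambda})\text{ avoids }\cA]\le
    \Pr[G(n,\bp)\text{ avoids }\cF].
  \]
\end{lemma}

The theorem follows at once. Indeed, with $\cA$ as in
Lemma~\ref{lem:project}, the projection of $M$ avoids $\cF$ if and only if $M$
avoids $\cA$. Furthermore, $\lambda k_{vw}\le\eps^3$, and hence
$1-\exp(-\lambda k_{vw})\ge(1-O(\eps))k_{vw}/N\ge p_{vw}$ if $C$ is large
enough.

\subsection{Conditional probabilities}

Given a feasible matching $S$, let $f=N-2|S|$ be the number of free points.
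Call a free pair $u$ \emph{admissible} if $S\cup\{u\}$ is simple. All other
free pairs have $\rho(u\mid S)=0$. We shall use repeatedly that, in the
projection of any matching, a vertex and its neighbours together own at most
$2\dm^2$ points. The following estimate is a routine application of
switchings; we include the proof because we need it for every $S$.

\begin{lemma}\label{lem:switch}
  If $S$ is feasible, $f\ge10\dm^2$, and $u$ is admissible, then
  $|f\rho(u\mid S)-1|\le10\dm^2/f$.
\end{lemma}

\begin{proof}
  Let $u=ij$. Let $\cC$ be the set of simple perfect matchings containing $S$,
  and let $\cC_u$ consist of those that also contain $u$. Given $P\in\cC$, call
  two points \emph{far} if their owners are distinct and non-adjacent in the
  projection of $P$.

  Take $P\in\cC_u$ and choose $(k,l)$ with $kl\in P\setminus S$ such that $k$
  is far from $i$ and $l$ is far from $j$. There are at least $f-4\dm^2$
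  choices. Replace $ij$ and $kl$ with $ik$ and $jl$. The new pairs are neither
  loops nor parallel to old pairs. They are not parallel to each other either,
  because $\nu(j)\notin\{\nu(i),\nu(k)\}$. We thus obtain a member of $\cC$,
  from which $P$ and $(k,l)$ can be recovered. Therefore,
  \begin{equation}\label{eq:switch-upper}
    \rho(u\mid S)\le\frac1{f-4\dm^2}\le\frac{1+8\dm^2/f}{f}\le\frac2f.
  \end{equation}

  For the lower bound, let $\cC'$ consist of the members of $\cC$ in which no
  pair has the same projection as $u$. There are at most $\dm^2$ such pairs and
  none of them lies in $S$. Applying~\eqref{eq:switch-upper} to the admissible
  ones gives $|\cC'|\ge(1-2\dm^2/f)|\cC|$. Take $P\in\cC'$ and let $i'$ and
  $j'$ be the partners of $i$ and $j$ in $P$. Choose $(k,l)$ with
  $kl\in P\setminus S$ such that both $k$ and $l$ are far from both $i'$ and
  $j'$. There are at least $f-8\dm^2$ choices. The vertices $\nu(k)$ and
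  $\nu(l)$ are distinct and own none of $i,j,i',j'$. Hence replacing $ii'$,
  $jj'$, and $kl$ with $ij$, $i'k$, and $j'l$ produces a member of $\cC_u$.
  Together with $(k,l)$, it determines $P$. Thus
  $f^2|\cC_u|\ge(f-8\dm^2)|\cC'|$, and so $f\rho(u\mid S)\ge1-10\dm^2/f$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:points}}

We use the interpolation of Section~\ref{sec:interpolation} with
\[
  \theta=(1-C_0\eps)/N\qquad\text{and}\qquad\tau=1-\eps,
\]
where $C_0$ is a large absolute constant, and we let $\lambda=\theta\tau$. Fix
$s\in(0,\tau)$ and note that $\sigma\le1/\eps$. Let $I$ be the indicator of the
condition $f\ge(1-s)N/2$, which is an upper bound on $|S|$. If $I=1$, then
$\dm^2/f\le2\eps^2$. In this case, Lemma~\ref{lem:switch}, applied once or
twice, shows that
\begin{equation}\label{eq:rho}
  \rho(T\mid S)=(1+O(\eps^2))f^{-|T|}
\end{equation}
for every set $T$ of at most two free pairs such that $S\cup T$ is a simple
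matching.

Let $Y^*$ and $B^*$ be the sets of admissible pairs in $Y$ and $B$, and let
$y_i$ and $b_i$ be the degrees of a free point $i$ in $Y^*$ and $B^*$. When
$I=1$, put $\alpha=2|Y^*|/f^2$ and $\beta=2|B^*|/f^2$. These are the averages
of $y_i/f$ and $b_i/f$. Since $f-2\dm^2\le y_i+b_i\le f$ for each free point
$i$, we have
\begin{equation}\label{eq:ab}
  \alpha+\beta\ge1-4\eps^2\qquad\text{and hence}\qquad
  \max\{\alpha,\beta\}\ge1/3.
\end{equation}
We shall compare both terms in Lemma~\ref{lem:derivative} with
\[
  W=\av{I\cdot|Y^*|(1+\sigma\beta)}.
\]

We begin with the first term. Let $Z^*$ be the set of closed pairs that are not
parallel to any pair of $S$. Suppose that $u$ is closed for a good matching
$S'$ and parallel to some $z\in S'$. No member of $\cA$ contains both $u$ and
$z$, and no other pair of $S'$ is parallel to $u$. Hence $u$ belongs to the set
$Z^*$ of the good matching $S=S'\setminus\{z\}$. Given $S$ and $u$, there are
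at most $\dm^2$ choices for $z$. Deleting $z$ cannot decrease $I$, and
$2\sigma\dm^2/f\le4\eps$ when $I=1$. By~\eqref{eq:insert}
and~\eqref{eq:switch-upper},
\[
  \av{I\cdot|Z|}\le(1+4\eps)\av{I\cdot|Z^*|}.
\]
A loop is never closed, and deleting pairs from $S$ cannot make $u$ parallel to
a pair of $S$. The proof of~\eqref{eq:upper} therefore gives the same
inequality with $Z^*$ and $Y^*$ in place of $Z$ and $Y$. Only matchings
$T\subseteq B^*$ contribute to it, so~\eqref{eq:rho} implies that
\begin{align}
  \av{I\cdot|Z|}
  &\le(1+O(\eps))\Av{I\sum_{ij\in Y^*}
    \Big(1+\frac{\sigma b_i}{f}\Big)\Big(1+\frac{\sigma b_j}{f}\Big)}\notag\\
  &\le(1+O(\eps))(1+\sigma)\Av{I\sum_{ij\in Y^*}
    \Big(1+\frac{\sigma(b_i+b_j)}{2f}\Big)}.\label{eq:first-a}
\end{align}
In the last step, we bounded one of the two factors by $1+\sigma$ and averaged
over the two ways of doing so. Next, $y_i+b_i\le f$ and the concavity of
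$x(1-x)$ give
\[
  \frac1{f^3}\sum_iy_ib_i\le\min\{\alpha(1-\alpha),\beta(1-\beta)\}
  \le\alpha\beta+4\eps^2\min\{\alpha,\beta\}\le(1+12\eps^2)\alpha\beta,
\]
where we used~\eqref{eq:ab} twice. As
$\sum_{ij\in Y^*}(b_i+b_j)=\sum_iy_ib_i$ and $|Y^*|=\alpha f^2/2$, we deduce
from~\eqref{eq:first-a} that
\begin{equation}\label{eq:first}
  \av{I\cdot|Z|}\le(1+O(\eps))(1+\sigma)W.
\end{equation}

We now turn to the second term. By the identity $N=f+2|S|$
and~\eqref{eq:lower},
\[
  N\Av{\sum_{u\in Y}\rho(u\mid S)}\ge
  \Av{I\sum_{u\in Y^*}\Big(f\rho(u\mid S)
  +2\sigma\sum_{x\in B^*}\rho(\{u,x\}\mid S)\Big)}.
\]
Suppose that $I=1$. The estimate~\eqref{eq:rho} applies to $T=\{u,x\}$ unless
$u$ and $x$ share a point or are parallel. Each free pair is related in one of
these ways to at most $2f+\dm^2\le3f$ free pairs. By~\eqref{eq:ab}, the larger
of $Y^*$ and $B^*$ has at least $f^2/6$ elements, so the number of exceptional
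$(u,x)\in Y^*\times B^*$ is at most
\[
  3f\min\{|Y^*|,|B^*|\}\le\frac{18}{f}|Y^*||B^*|=O(\eps^2)|Y^*||B^*|.
\]
Recalling that $2|B^*|/f^2=\beta$, we obtain
\begin{equation}\label{eq:second}
  N\Av{\sum_{u\in Y}\rho(u\mid S)}\ge(1-O(\eps))W.
\end{equation}

The implicit constants in~\eqref{eq:first} and~\eqref{eq:second} do not depend
on $C_0$. If $C_0$ is large enough, then Lemma~\ref{lem:derivative} thus gives
\[
  \varphi'(s)\le\theta\av{(1-I)|Z|}\le N\av{1-I}.
\]
It would not be enough to say that $I=0$ is unlikely, since $\varphi(s)$ may be
far smaller than $\Pr[I=0]$. Instead, condition on $M$ and $R_s$, so that $M_s$
is a binomial random subset of $M$. Being good is a decreasing property of
$M_s$. The event $I=0$ is increasing, and its probability does not depend on
$M$ or $R_s$. By the Harris inequality, these two events are negatively
correlated, whence $\av{1-I}\le\varphi(s)\Pr[I=0]$. The variable $f/2$ is
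binomial with mean $(1-s)N/2\ge\eps N/2\ge N^{2/3}/2$, and $I=0$ means that it
is less than half of its mean. By the Chernoff bound,
\[
  \varphi'(s)\le N\exp(-N^{2/3}/16)\cdot\varphi(s).
\]
Since $N$ is large, this implies $\varphi(\tau)\le(1+1/N)\varphi(0)$, and the
lemma follows from~\eqref{eq:ends}.\qed

\subsection{Proof of Lemma~\ref{lem:project}}

Let $R=K(1-e^{-\lambda})$ and $G=G(n,\bp)$ be independent. Say that a graph on
$[n]$ \emph{lifts} if it is the projection of a simple matching contained in
$R$. For $J\subseteq\binom{[n]}2$, let $\mathcal E_J$ be the event that there
is an $F\in\cF$ such that $F\cap J\subseteq G$ and $F\setminus J$ lifts. For
$J=\emptyset$, this says that $R$ does not avoid $\cA$. For $J=\binom{[n]}2$,
it says that $G$ does not avoid $\cF$. It thus suffices to show that
$\Pr[\mathcal E_J]\ge\Pr[\mathcal E_{J'}]$ whenever $J'=J\cup\{vw\}$ for some
$vw\notin J$.

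Reveal everything except whether $vw\in G$ and which pairs with projection $vw$
belong to $R$. Call $F\in\cF$ a \emph{candidate} if $F\cap J\subseteq G$ and
$F\setminus J'$ lifts; this depends only on what we have revealed. If there is
no candidate, then both events fail. If some candidate does not contain $vw$,
then both events hold. In the remaining case, the conditional probability of
$\mathcal E_{J'}$ is $p_{vw}$. Fix a candidate $F$ and a simple matching in $R$
with projection $F\setminus J'$. Since $vw\in F$, this matching covers at most
$D-1$ points of each of $v$ and $w$. At least $k_{vw}$ pairs with projection
$vw$ are therefore free for it, and $\mathcal E_J$ holds if any of them lies in
$R$. This happens with probability at least
$1-\exp(-\lambda k_{vw})\ge p_{vw}$.\qed

\section{Proofs of the corollaries}

\subsection{Corollaries~\ref{cor:janson} and~\ref{cor:kk}}

Both of these are obtained by transferring a known result from the binomial
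model.

\begin{proof}[Proof of Corollary~\ref{cor:janson}]
  The bounds on $\Pr[X=0]$ follow from Theorems~\ref{thm:janson}
  and~\ref{thm:matchings}; for the second one, let $t\to\infty$. Now fix
  $t\ge0$ and let $\cA'$ be a random subfamily of $\cA$ that keeps each member
  independently with probability $1-e^{-t}$. Given $M$, the probability that
  $M$ avoids $\cA'$ is $e^{-tX}$, and similarly for $K(1/r)$. Applying
  Theorem~\ref{thm:matchings} to each value of $\cA'$ and averaging, we get
  \[
    \E\big[e^{-tX}\big]\le\kappa\cdot\E\big[e^{-t\tilde X}\big]
    \le\kappa\cdot\exp\big(-t\mu+t^2\oD/2\big),
  \]
  where we used Theorem~\ref{thm:janson} and the inequality
  $1-e^{-z}\ge z-z^2/2$. Markov's inequality with $t=x/\oD$ gives the bound on
  the lower tail. The proof for $G_\bd$ is identical.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kk}]
  We use Bell's version~\cite{Be23} of the Park--Pham theorem. It provides an
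  absolute constant $L_0$ such that, if a family of sets of size at most $\ell$
  is not $q$-small and $L_0q\log(\ell/\eta')\le p\le1$, then the binomial
  random set of density $p$ avoids the family with probability at most $\eta'$.
  Take $p=1/n$, $\eta'=e^{-4}\eta$, and $L=7L_0$. As
  $\log(\ell/\eta')\le7\log(\ell/\eta)$, the hypothesis holds, and
  Theorem~\ref{thm:matchings} completes the proof.
\end{proof}

\subsection{Corollary~\ref{cor:regular}}

We need two auxiliary facts. The first is a lower bound that comes from the
local lemma, applied as in~\cite{LuSz}.

\begin{lemma}\label{lem:lll}
  Let $J$ be a fixed non-empty graph with no isolated vertices, let $p=d/n$,
  and put $\xi=p+\mu_J/(dn)$. If $\xi$ is smaller than a positive constant
  depending only on $J$, then $G_{n,d}$ is $J$-free with probability at least
  $\exp(-(1+O(\xi))\mu_J)$.
\end{lemma}

\begin{proof}
  Let $M$ be a uniformly random, not necessarily simple, perfect matching of
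  the $N=dn$ points. Let $\cA_0$ consist of the matchings formed by one loop or
  by two parallel pairs, and let $\cA_1$ consist of the simple matchings that
  project to a copy of $J$. We must estimate the probability that $M$ avoids
  $\cA_1$, given that it avoids $\cA_0$. Write $\cA=\cA_0\cup\cA_1$ and
  $\pi_A=\Pr[A\subseteq M]$.

  Lu and Sz\'ekely~\cite{LuSz} proved that joining two matchings whose union is
  not a matching gives a negative dependency graph for the events
  $A\subseteq M$. The lopsided local lemma~\cite{ErSp91}, in the conditional
  form used in~\cite[Section~2]{LuSz}, then says the following. If
  $x_A\in[0,1)$ and $\pi_A\le x_A\prod_{A'}(1-x_{A'})$ for each $A\in\cA$,
  where $A'$ runs over the neighbours of $A$, then
  $\Pr[A\subseteq M\mid M\text{ avoids }\cA']\le x_A$ for all $A\in\cA$ and
  $\cA'\subseteq\cA\setminus\{A\}$.

  We have $\pi_A=(1+O(1/N))N^{-|A|}$, and each copy of $J$ is the projection of
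  at most $d^{2e_J}$ simple matchings. Hence
  \[
    \sum_{A\in\cA_0}\pi_A=O(d^2)\qquad\text{and}\qquad
    \sum_{A\in\cA_1}\pi_A\le(1+O(1/N))\mu_J.
  \]
  Each member of $\cA$ covers $O(1)$ points, and all points play symmetric
  roles. Consequently, for each $A$, the sum of $\pi_{A'}$ over the members
  $A'$ that share a point with $A$, including $A$ itself, is at most some
  $\gamma=O((d^2+\mu_J)/N)=O(\xi)$. We may assume that $\gamma\le1/4$. The
  numbers $x_A=(1+4\gamma)\pi_A\le2\gamma$ then satisfy the above condition,
  because $(1+4\gamma)(1-(1+4\gamma)\gamma)\ge1$. By the chain rule, the
  probability in question is at least
  $\prod_{A\in\cA_1}(1-x_A)\ge\exp(-(1+O(\xi))\mu_J)$.
\end{proof}

The second fact is well known.

\begin{lemma}\label{lem:mode}
  Among the graphs on $[n]$ with $dn/2$ edges, no degree sequence is more
  frequent than the regular one. The same is true for bipartite graphs with two
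  given classes of size $n/2$.
\end{lemma}

\begin{proof}
  Suppose that $d_v\ge d_w+2$, where $v$ and $w$ lie in the same class in the
  bipartite case. It suffices to show that replacing $(d_v,d_w)$ with
  $(d_v-1,d_w+1)$ does not decrease the number of graphs. Fix the set
  $U\subseteq[n]\setminus\{v,w\}$ of vertices adjacent to exactly one of $v$
  and $w$, and all edges other than those between $\{v,w\}$ and $U$. If these
  data are consistent with the old sequence, then they extend to it in
  $\binom{|U|}{j}$ ways, where $j=(|U|+d_v-d_w)/2\ge|U|/2+1$. They extend to
  the new sequence in $\binom{|U|}{j-1}\ge\binom{|U|}{j}$ ways.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
  Let $D$ be the maximum degree of $H$ and let $m=dn/2$.

  For~\ref{it:upper}, suppose first that $d\le c_0n$, where $c_0$ is a small
  absolute constant. Since $d-D+1\ge d/D$, Theorem~\ref{thm:degrees} shows that
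  $P$ is at most $1+o(1)$ times the probability that $G(n,p/(2D^2))$ is
  $H$-free. By~\cite{JLR90}, the latter is $\exp(-\Omega(\Phi_H))$. If
  $d>c_0n$, then $\Phi_H=\Theta(n^2)$. The most likely number of edges of
  $G(n,d/(n-1))$ is $m$, so Lemma~\ref{lem:mode} implies that this graph is
  $d$-regular with probability at least $n^{-n-2}$. Conditioned on this, it is
  distributed as $G_{n,d}$. Hence
  $P\le n^{n+2}\exp(-\Omega(n^2))=\exp(-\Omega(\Phi_H))$.

  For~\ref{it:lower}, let $J\subseteq H$ attain the minimum in the definition
  of $\Phi_H$; it has no isolated vertices. If $\Phi_H\le cdn$ with $c<1$, then
  $J$ is not a single edge. Thus $v_J\ge3$ and $p^{e_J-1}\le1/n$, so $p=o(1)$.
  For small enough $c$, Lemma~\ref{lem:lll} applies to $J$ and gives
  $P\ge\exp(-O(\Phi_H))$. It remains to treat the case where $\Phi_H>cdn$, $H$
  is not bipartite, $n$ is even, and $d\le n/2$. Bipartite graphs with $m$
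  edges and given classes of size $n/2$ have at most $2^{2m+n}\le16^m$ possible
  degree sequences. By Lemma~\ref{lem:mode},
  \[
    P\ge16^{-m}\binom{n^2/4}{m}\binom{\binom n2}{m}^{-1}\ge(32e)^{-m}
    =\exp(-O(\Phi_H)).
  \]

  Finally, under the assumptions of~\ref{it:sharp}, every $J\subseteq H$ with
  $1\le e_J<e_H$ satisfies $e_H-e_J\ge m_2(v_H-v_J)$, and so
  \begin{equation}\label{eq:balanced}
    n^{v_H-v_J}p^{e_H-e_J}\le\big(n^{1/m_2}p\big)^{e_H-e_J}=o(1).
  \end{equation}
  Taking $J$ to be an edge shows that $\mu_H=o(dn)$, and Lemma~\ref{lem:lll}
  gives the lower bound on $P$. For the upper bound, apply
  Corollary~\ref{cor:janson} to the family of copies of $H$. As $d\to\infty$
  and $d=o(n)$, the edge probability in the binomial model is $(1-o(1))p$, and
  thus $\mu=(1-o(1))\mu_H$. Classifying pairs of copies by their intersection
  $J$, we see from~\eqref{eq:balanced} that $\Delta=o(\mu_H)$. Therefore
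  $P\le(1+o(1))\exp(-(1-o(1))\mu_H)$.
\end{proof}

\end{document}
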